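\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\newenvironment{quotethm}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\cH}{\mathcal H}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Unitary representations of the quasisymmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every unitary representation of the group of quasisymmetric circle homeomorphisms on a separable Hilbert space is trivial, with no continuity assumption.
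The same follows for projective representations and non-singular actions, so the universal Teichm\"uller space has no equivariant quantisation on a separable Hilbert space.
We also prove that the topological group of symmetric homeomorphisms has no non-trivial continuous unitary representation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper answers a question arising from attempts to quantise the universal Teichm\"uller space: can its group of symmetries act unitarily on a separable Hilbert space?

For an increasing homeomorphism $f$ of $\bR$, a point $x$ and $u>0$, let
\begin{gather*}
  \kappa_f(x,u) = \left| \log \frac{f(x+u)-f(x)}{f(x)-f(x-u)} \right|,
  \qquad
  \|f\| = \sup_{x,u} \kappa_f(x,u).
\end{gather*}
Recall that $f$ is \emph{quasisymmetric} if $\|f\|<\infty$, and \emph{symmetric} if in addition $\kappa_f(x,u) \to 0$ as $u \to 0$, uniformly in $x$.
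The orientation-preserving homeomorphisms of $\bT = \bR/\mathbf Z$ whose lifts have these properties form groups
\begin{gather*}
  \Diff^\infty_+(\bT) \subseteq \Sym \subseteq \QS \subseteq \Homeo_+(\bT).
\end{gather*}
The homogeneous space $\QS/\PSL_2(\bR)$ is the \emph{universal Teichm\"uller space}, and $\Sym/\PSL_2(\bR)$ is the closure of its smooth part.

The group $\Diff^\infty_+(\bT)$ has a rich supply of projective unitary representations.
The basic one is obtained by quantising its symplectic action on the Sobolev space $H^{1/2}(\bT)/\bR$, see Segal \cite{Segal}.
Nag and Sullivan \cite{NS} proved that $\QS$ is exactly the group of orientation-preserving homeomorphisms which act on this space, which makes it the natural symmetry group of the classical theory.
The quantised action, however, only extends to the Weil--Petersson class, a proper subgroup of $\Sym$ \cite{TT,HS}.
The failure of this construction for $\QS$ led Sergeev \cite{Sergeev} to a different kind of quantisation, and Pickrell \cite{Pickrell} has studied the related search for invariant measures.
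As far as we know, it has remained open whether some other construction could produce a representation of the whole group.
We show that none can.

\begin{quotethm}{thm:QS}
  Every homomorphism from $\QS$ to the unitary group of a separable Hilbert space is trivial.
\end{quotethm}

Consequently, $\QS$ has no non-trivial action on a von Neumann algebra with separable predual.
This covers projective representations as well as actions with a quasi-invariant measure.
The obstruction is already present in $\Sym$, which, unlike $\QS$, is a topological group in the Teichm\"uller topology.

\begin{quotethm}{thm:Sym}
  Every homomorphism from $\Sym$ to the unitary group of a separable Hilbert space is trivial on $\Diff^\infty_+(\bT)$ and has abelian image.
  Every strongly continuous unitary representation of $\Sym$, on any Hilbert space, is trivial.
\end{quotethm}

The closest earlier result we know of concerns the larger group $\Homeo_+(\bT)$.
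Megrelishvili \cite{Megrelishvili} showed that $\Homeo_+([0,1])$ has no non-trivial continuous unitary representation.
Together with the automatic continuity theorem of Rosendal and Solecki \cite{RS}, this rules out non-trivial separable representations of $\Homeo_+(\bT)$.
Such a statement does not pass to subgroups, and indeed it fails for the bi-Lipschitz group, which acts on $L^2(\bT)$.

It has long been known that quasisymmetric maps \cite{BA}, and even symmetric ones \cite{Carleson}, can be singular, so that they do not act on $L^2(\bT)$.
The difficulty is that a general representation does not come with a measure on the circle, and most of our work goes into producing one.
We show that every vector is close to one which is fixed by all the diffeomorphisms supported in some small interval.
The projections onto such fixed vectors define a spectral measure on the circle.
We then prove that this measure is equivariant under symmetric maps, and a single singular map forces it to vanish.

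\section{Homeomorphisms of small distortion}

\begin{conv}
  By an \emph{interval} we mean a non-empty open subinterval of $(0,1)$, which we also view as an arc of $\bT$.
  A homeomorphism is \emph{supported in} an open set $U$ if it is the identity outside a compact subset of $U$.
  For an open arc $U \neq \bT$, we let $D(U)$ be the group of smooth diffeomorphisms supported in $U$.
  We write $[a,b] = aba^{-1}b^{-1}$, so $[a,b]^{-1} = [b,a]$.

  A circle homeomorphism $f$ supported in an interval is also regarded as a homeomorphism of $\bR$, equal to the identity outside $(0,1)$, and $\|f\|$ refers to this map.
  Thus $\|f\|$ is invariant under conjugation by increasing affine maps.
  Whether $f$ is symmetric, or quasisymmetric, does not depend on the point of view, since only small values of $u$ matter.
\end{conv}

Notice that $\|f\| \leq 2 \sup |\log f'|$ when $f$ is a diffeomorphism.
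We shall use the following classical results.

\begin{fct}
  \label{fct:Classical}
  \leavevmode
  \begin{enumerate}
  \item \cite{BA,Carleson,GS}
    A circle homeomorphism belongs to $\QS$ if and only if it extends to a quasiconformal homeomorphism of the disc.
    It belongs to $\Sym$ if and only if it has such an extension whose complex dilatation tends to zero at the boundary.
  \item \cite{GS}
    With the Teichm\"uller topology, $\Sym$ is a separable topological group in which $\Diff^\infty_+(\bT)$ is dense.
  \item \cite{Thurston}
    For every interval $I$, the group $D(I)$ is perfect.
  \end{enumerate}
\end{fct}

\subsection{Two constructions}

We write $\lambda J$ for the interval with the same centre as $J$ and $\lambda$ times its length.

\begin{lem}
  \label{lem:Gluing}
  Let $(J_n)$ be a finite or infinite sequence of intervals, contained in a compact subset of $(0,1)$, and let $\lambda_n \geq 20$ be such that the $\lambda_n J_n$ are pairwise disjoint.
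  Let $g_n$ be supported in $J_n$, and let $g = \prod g_n$.
  Then
  \begin{gather*}
    \|g\| \leq \sup_n \, \max \bigl( \|g_n\|, 20/\lambda_n \bigr).
  \end{gather*}
  If, moreover, each $g_n$ is symmetric, and either the sequence is finite or $\|g_n\| \to 0$ and $\lambda_n \to \infty$, then $g$ is symmetric.
\end{lem}
\begin{proof}
  Consider a triple $x-u,x,x+u$.
  If it meets at most one $J_n$, then $\kappa_g(x,u)$ is either zero or $\kappa_{g_n}(x,u)$.

  Otherwise, whenever it meets $J_n$ it also contains a point outside $\lambda_n J_n$, so $|J_n| \leq 4u/(\lambda_n-1)$.
  Let $\lambda$ be the least of the $\lambda_n$ concerned.
  Then $g$ moves each of the three points by at most $4u/(\lambda-1)$, whence
  \begin{gather*}
    \kappa_g(x,u) \leq \log \frac{\lambda+7}{\lambda-9} \leq \frac{20}{\lambda}.
  \end{gather*}
  This proves the inequality.

  For the last assertion, observe that for $u$ small enough no given index $n$ can occur in the second case.
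  In the first case, use the symmetry of $g_n$ for finitely many $n$ and the smallness of $\|g_n\|$ for the others.
\end{proof}

The next lemma is due to Carleson \cite{Carleson}.
We include an example for completeness.

\begin{lem}
  \label{lem:Singular}
  There are $h \in \Sym$ fixing $0$ and a Lebesgue null Borel set $A \subseteq (0,1)$ such that $h(A)$ has full measure.
\end{lem}
\begin{proof}
  Let $a_k = 1/(2\sqrt k)$, and let $\mu$ be the Riesz product $\prod_{k \geq 1} \bigl( 1 + a_k \cos(2\pi 4^k x) \bigr)$.
  It is a singular probability measure, since $\sum a_k^2 = \infty$ \cite[Chapter~V, \S 7]{Zygmund}.
  Write $\mu = p_m \sigma_m$, where $p_m$ is the product of the first $m$ factors and $\sigma_m$ is a probability measure with period $4^{-m}$.
  The $\sigma_m$-measure of a half-open arc differs from its length by at most $4^{-m}$, and $0 < p_m \leq (3/2)^m$.
  Hence $\mu$ has full support and no atoms, and $h(x) = \mu([0,x])$ is a homeomorphism sending a null set to a set of full measure.

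  Fix $R>1$, and for small $u$ choose $m$ such that $R \leq 4^m u < 4R$.
  The oscillation of $\log p_m$ on an arc of length $2u$ is at most $32 \pi R \sum_{k \leq m} a_k 4^{k-m}$, which tends to zero with $u$.
  Therefore
  \begin{gather*}
    \limsup_{u \to 0} \, \sup_x \, \kappa_h(x,u) \leq \log \frac{R+1}{R-1}.
  \end{gather*}
  Since $R$ is arbitrary, $h$ is symmetric.
\end{proof}

\subsection{Commutators}

\begin{ntn}
  For an interval $I$ and $\eta>0$, let
  \begin{gather*}
    B_\eta(I) = \bigl\{ [a,b] : a,b \in D(I), \ \sup |\log a'| \leq \eta, \ \sup |\log b'| \leq \eta \bigr\}.
  \end{gather*}
\end{ntn}

This set contains the identity and is closed under inversion.
An increasing affine bijection $I \to I'$ conjugates $B_\eta(I)$ onto $B_\eta(I')$.
Finally, if $I_1,\ldots,I_M \subseteq I$ are disjoint, then
\begin{gather}
  \label{eq:Products}
  B_\eta(I_1) \cdots B_\eta(I_M) \subseteq B_\eta(I).
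\end{gather}

\begin{lem}
  \label{lem:SmallCommutators}
  Let $I$ be an interval, $g \in D(I)$ and $\eta>0$.
  \begin{enumerate}
  \item The map $g$ is a finite product of members of $B_\eta(I)$.
  \item If $h \in \Sym$ fixes $0$, then $hgh^{-1}$ is a finite product of commutators $[a,b]$, where $a,b \in \Sym$ are supported in $h(I)$ and $\|a\|,\|b\| \leq \eta$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first item, since $D(I)$ is perfect, we may assume that $g = [f,k]$.
  Let $f_s = (1-s)\id + sf$ and $k_s = (1-s)\id + sk$.
  For $0 \leq i,j < N$, let $a_i = f_{i/N}^{-1} f_{(i+1)/N}$ and $b_j = k_{j/N}^{-1} k_{(j+1)/N}$.
  The identities
  \begin{gather*}
    [xa,y] = x[a,y]x^{-1} \cdot [x,y], \qquad [a,yb] = [a,y] \cdot y[a,b]y^{-1}
  \end{gather*}
  express $g$ as a product of the commutators $[z a_i z^{-1}, z b_j z^{-1}]$, where $z = f_{i/N} k_{j/N}$.
  The families $(f_s)$ and $(k_s)$ are smooth and have a compact parameter set.
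  Hence the entries of these commutators tend to the identity in $C^1$ as $N \to \infty$, uniformly in $i$ and $j$.

  For the second item it now suffices to show that if $g_n \in D(I)$ and $\sup |\log g_n'| \to 0$, then $\|h g_n h^{-1}\| \to 0$.
  Here we identify $h$ with its lift fixing $0$.
  Call a family of maps \emph{uniformly symmetric} if $\kappa_f(x,u) \to 0$ as $u \to 0$, uniformly in $x$ and in $f$.
  For such a family,
  \begin{gather*}
    \frac{f(x+su)-f(x)}{f(x+u)-f(x)} \longrightarrow s
  \end{gather*}
  uniformly in $x$, $f$ and $s \in [-2,0]$.
  For rational $s$ this follows by comparing successive increments, and the general case follows by monotonicity.
  Consequently, compositions of uniformly symmetric, uniformly equicontinuous families are again such.
  This applies to $\{h\}$, $\{g_n\}_n$ and $\{h^{-1}\}$.
  Thus the maps $h g_n h^{-1}$ are uniformly symmetric, which controls small $u$.
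  They converge uniformly to the identity, which controls the remaining $u$.
\end{proof}

The last step of the following proof is the usual infinite repetition trick, as in Mather \cite{Mather}.

\begin{lem}
  \label{lem:NormalClosure}
  Let $G$ be either $\Sym$ or $\QS$, and let $N$ be a normal subgroup of $G$ containing $D\bigl( (0,1) \bigr)$.
  Then $N$ contains $\Diff^\infty_+(\bT)$, and $G/N$ is abelian.
  If $G = \QS$, then $N = G$.
\end{lem}
\begin{proof}
  The group $\Diff^\infty_+(\bT)$ is generated by diffeomorphisms supported in proper arcs, so it is contained in $N$.

  Let $f \in G$, and let $F$ be an extension of $f$ as in Fact~\ref{fct:Classical}.
  By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $F_1$ of the disc which has the same dilatation as $F$ on the upper half-disc and is conformal on the lower one.
  Its boundary map $f_1$ belongs to $G$, and $F F_1^{-1}$ is conformal on the image of the upper half-disc under $F_1$.
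  By Schwarz reflection, each of $f_1$ and $f f_1^{-1}$ agrees with a smooth diffeomorphism on some arc.

  Thus $G/N$ is generated by classes of maps which are the identity on some arc.
  Such a map is conjugate, by a smooth diffeomorphism, to one supported in any prescribed interval, and this does not change its class.
  Any two generators therefore have representatives with disjoint supports, so $G/N$ is abelian.

  Assume now that $G = \QS$, and let $g \in G$ be supported in $J$, where $20J = (1/2,3/4)$.
  Choose $s \in D\bigl( (0,1) \bigr)$ such that $s(x) = x/2 + 1/8$ on $[1/4,3/4]$.
  By Lemma~\ref{lem:Gluing}, $\hat g = \prod_{n \geq 0} s^n g s^{-n}$ is quasisymmetric, and $g = [\hat g,s] \in N$.
\end{proof}

\section{Almost invariant vectors}

Throughout this section Hilbert spaces are arbitrary, and representations are not assumed to be continuous.
Our aim is to pass from vectors almost fixed by $B_\eta(I)$ to vectors exactly fixed by $D(U)$, for some smaller interval $U$.

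\begin{ntn}
  For a set $B$ of unitary operators and a vector $v$, let
  \begin{gather*}
    \delta_v(B) = \sup_{g \in B} \|gv-v\|.
  \end{gather*}
  When a representation $\pi$ is understood, we write $\delta_v(B)$ for $\delta_v\bigl( \pi(B) \bigr)$.
\end{ntn}

The first lemma is a quantitative relative of Shalom's splitting theorem for products of groups \cite{Shalom}.
Its proof uses the minimax theorem \cite{Fan}, in the following form.
Let $X$ be a compact convex set and $Y$ a convex set.
If $\Phi \colon X \times Y \to \bR$ is convex and lower semi-continuous in the first variable, and concave in the second, then $\min_X \sup_Y \Phi = \sup_Y \min_X \Phi$.

\begin{lem}
  \label{lem:Commuting}
  Let $B_1,\ldots,B_M$ be sets of unitary operators, each containing the identity and closed under inversion, such that $B_i$ commutes with $B_j$ elementwise for $i \neq j$.
  Assume that $\delta_v(B_1 \cdots B_M) \leq \delta$.
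  Then there are a vector $w$ and an index $j$ such that
  \begin{gather*}
    \|w-v\| \leq \delta, \qquad \delta_w(B_j) \leq \delta \sqrt{2/M}.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $X$ be the closed ball of radius $\delta$ around $v$, with the weak topology.
  Let $Y$ be the set of tuples $\mu = (\mu_j)$, where $\mu_j$ is a finitely supported probability measure on $B_j$, and define
  \begin{gather*}
    \Phi(w,\mu) = \|w-v\|^2 + \frac14 \sum_j \int \|gw-w\|^2 \, d\mu_j(g).
  \end{gather*}
  Fix $\mu$, and let $\Delta_j = \frac14 \int (2-g-g^{-1}) \, d\mu_j(g)$ and $\Delta = \sum_j \Delta_j$.
  The operators $\Delta_j$ commute and lie between $0$ and $1$, so
  \begin{gather*}
    T = \prod_j (1-\Delta_j) \leq e^{-\Delta} \leq (1+\Delta)^{-1}.
  \end{gather*}
  On the other hand, $T$ is a convex combination of members of $B_1 \cdots B_M$, so $\langle (1-T)v,v \rangle \leq \delta^2/2$.
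  For $w = (1+\Delta)^{-1} v$ we obtain
  \begin{gather*}
    \Phi(w,\mu) = \|w-v\|^2 + \langle \Delta w,w \rangle = \bigl\langle \bigl( 1-(1+\Delta)^{-1} \bigr) v,v \bigr\rangle \leq \delta^2/2.
  \end{gather*}
  In particular, $w \in X$.
  By the minimax theorem, a single $w \in X$ satisfies $\Phi(w,\mu) \leq \delta^2/2$ for all $\mu$.
  Then $\sum_j \delta_w(B_j)^2 \leq 2\delta^2$, and the lemma follows.
\end{proof}

Iterating this lemma yields better and better vectors for smaller and smaller intervals.
The errors decrease fast enough for us to carry these vectors back to one fixed interval, in a manner reminiscent of the Mautner phenomenon.

\begin{prp}
  \label{prp:FixedVector}
  For every $\eta>0$ there is a constant $C(\eta)$ with the following property.
  Let $I$ be an interval, $\pi$ a unitary representation of $D(I)$ and $v$ a vector.
  Then there are an interval $U \subseteq I$ and a $D(U)$-invariant vector $y$ such that
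  \begin{gather*}
    \|y-v\| \leq C(\eta) \, \delta_v\bigl( B_\eta(I) \bigr).
  \end{gather*}
\end{prp}
\begin{proof}
  Fix eight disjoint intervals with closures in $(0,1)$.
  The \emph{children} of an interval $J$ are their images under the increasing affine bijection $(0,1) \to J$.
  If $J'$ is a child of $J$ and $J''$ a child of $J'$, then some $d \in D(J)$ maps $J''$ affinely onto $J'$.
  Up to affine conjugation there are only $64$ such configurations.
  By Lemma~\ref{lem:SmallCommutators}, we may therefore always choose $d$ to be a product of at most $L$ members of $B_\eta(J)$, where $L$ depends only on $\eta$.

  Let $\delta_n = 2^{-n} \delta_v\bigl( B_\eta(I) \bigr)$, $I_0 = I$ and $v_0 = v$.
  Using \eqref{eq:Products} and Lemma~\ref{lem:Commuting} with $M=8$, choose inductively a child $I_{n+1}$ of $I_n$ and a vector $v_{n+1}$ such that
  \begin{gather*}
    \|v_{n+1}-v_n\| \leq \delta_n, \qquad \delta_{v_{n+1}}\bigl( B_\eta(I_{n+1}) \bigr) \leq \delta_{n+1}.
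  \end{gather*}
  Choose $d_n \in D(I_n)$ as above, mapping $I_{n+2}$ affinely onto $I_{n+1}$.
  Then $\|\pi(d_n)v_n - v_n\| \leq L\delta_n$, so
  \begin{gather*}
    \|\pi(d_n) v_{n+2} - v_{n+1}\| \leq \|v_{n+2}-v_n\| + L\delta_n + \|v_n - v_{n+1}\| \leq (L+3) \delta_n.
  \end{gather*}
  Let $y_n = \pi(d_0 \cdots d_{n-1}) v_{n+1}$, so $y_0 = v_1$.
  The last inequality says that $\|y_{n+1}-y_n\| \leq (L+3)\delta_n$.
  Hence $(y_n)$ converges to some $y$, and $\|y-v\| \leq (2L+7)\delta_0$.

  Since $d_0 \cdots d_{n-1}$ maps $I_{n+1}$ affinely onto $I_1$, it conjugates $B_\eta(I_{n+1})$ onto $B_\eta(I_1)$.
  Thus $\delta_{y_n}\bigl( B_\eta(I_1) \bigr) \leq \delta_{n+1}$, and $y$ is fixed by $B_\eta(I_1)$.
  By Lemma~\ref{lem:SmallCommutators} it is fixed by $D(I_1)$, as desired.
\end{proof}

\section{Separable representations}

Let us fix a separable Hilbert space $\cH$ and a homomorphism $\pi \colon \Sym \to \mathcal U(\cH)$.
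We equip $\mathcal U(\cH)$ with the strong operator topology, in which it is a separable metrisable group.
For an open arc $U \neq \bT$, we let $P_U$ denote the orthogonal projection onto the $D(U)$-invariant vectors.

The following lemma is our substitute for continuity.
It is a variant of the commutator argument of Dixon, Neumann and Thomas \cite{DNT}, which Rosendal and Solecki \cite{RS} adapted to homeomorphism groups.

\begin{lem}
  \label{lem:Continuity}
  Let $v \in \cH$, $\varepsilon>0$, and let $I$ be an interval.
  Then there are an interval $J \subseteq I$ and $\eta>0$ such that $\|\pi([a,b])v - v\| < \varepsilon$ whenever $a,b \in \Sym$ are supported in $J$ and $\|a\|,\|b\| \leq \eta$.
\end{lem}
\begin{proof}
  Choose intervals $J_n$ such that the $(n+20) J_n$ are disjoint and lie in a compact subset of $I$.
  If the lemma fails, there are $a_n,b_n \in \Sym$ supported in $J_n$, with $\|a_n\|,\|b_n\| \to 0$, such that $c_n = [a_n,b_n]$ satisfies $\|\pi(c_n)v - v\| \geq \varepsilon$.
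  By Lemma~\ref{lem:Gluing}, the maps $a_S = \prod_{n \in S} a_n$ and $b_S = \prod_{n \in S} b_n$ are symmetric for every $S \subseteq \bN$.

  Identify $\bN$ with the set of finite binary words, and for $\alpha \in 2^{\bN}$ let $S(\alpha)$ be the set of its initial segments.
  The pairs $\bigl( \alpha,\pi(a_{S(\alpha)}) \bigr)$ form an uncountable subset of a separable metrisable space, so one of them is not isolated in that subset.
  In other words, there are $\alpha_i \to \alpha$, all distinct from $\alpha$, such that $u_i = a_{S(\alpha_i)}^{-1} a_{S(\alpha)}$ satisfies $\pi(u_i) \to 1$.
  Passing to a subsequence, we may assume that the finite sets $F_i = S(\alpha) \cap S(\alpha_i)$ are strictly increasing.

  Choose $n_i \in F_{i+1} \setminus F_i$, and let $T = \{n_i : i \in \bN\}$.
  On $J_{n_j}$, the map $u_i$ is the identity when $j<i$, and agrees with $a_{n_j}$ when $j \geq i$.
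  Therefore
  \begin{gather*}
    [u_i,b_T] = \prod_{j \geq i} c_{n_j}, \qquad c_{n_i} = [u_i,b_T] \, [u_{i+1},b_T]^{-1}.
  \end{gather*}
  Since $b_T$ does not depend on $i$, we have $\pi([u_i,b_T]) \to 1$.
  Thus $\pi(c_{n_i}) \to 1$, a contradiction.
\end{proof}

\begin{prp}
  \label{prp:Local}
  We have $P_{(0,t)} \to 1$ strongly as $t \to 0$.
\end{prp}
\begin{proof}
  Fix $v \in \cH$, $\varepsilon>0$ and an interval $I$.
  By Lemma~\ref{lem:Continuity}, there are $J \subseteq I$ and $\eta>0$ such that $\delta_v\bigl( B_\eta(J) \bigr) \leq \varepsilon$.
  Choose $M \geq 2C(\eta)^2$, and disjoint intervals $J_1,\ldots,J_M \subseteq J$.
  By \eqref{eq:Products} and Lemma~\ref{lem:Commuting}, there are $w$ and $j$ such that $\|w-v\| \leq \varepsilon$ and $\delta_w\bigl( B_\eta(J_j) \bigr) \leq \varepsilon / C(\eta)$.
  Applying Proposition~\ref{prp:FixedVector} to $w$, we find an interval $U \subseteq I$ such that $\|P_U v - v\| \leq 2\varepsilon$.

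  Thus the union of all intervals $U$ satisfying this inequality is open and dense in $(0,1)$.
  Let $v$ range over a countable dense subset of $\cH$ and $\varepsilon$ over the positive rationals.
  By the Baire Category Theorem, some point $x$ belongs to all the resulting unions.
  Then $P_{(x,x+t)} \to 1$ strongly as $t \to 0$, and we conclude by conjugating with a rotation.
\end{proof}

The projections $P_U$ are defined in terms of the smooth structure, which a symmetric map need not preserve.
They are equivariant nonetheless.

\begin{prp}
  \label{prp:Equivariance}
  Let $h \in \Sym$ fix $0$, and let $0<t<1$.
  Then
  \begin{gather*}
    \pi(h) P_{(0,t)} \pi(h)^{-1} = P_{(0,h(t))}.
  \end{gather*}
\end{prp}
\begin{proof}
  Let $I = \bigl( 0,h(t) \bigr)$, let $v$ be $D(I)$-invariant, and let $k = hgh^{-1}$, where $g \in D\bigl( (0,t) \bigr)$.
  We claim that $\pi(k)v = v$.
  This gives one inclusion between the ranges of the two projections, and the same claim for $h^{-1}$ gives the other.

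  Fix $\varepsilon>0$, and let $J \subseteq I$ and $\eta \leq 1$ be as in Lemma~\ref{lem:Continuity}.
  By Lemma~\ref{lem:SmallCommutators} we have $k = k_1 \cdots k_m$, where $k_i = [a_i,b_i]$ and $a_i,b_i$ are symmetric maps with $\|a_i\|,\|b_i\| \leq \eta$.
  These finitely many maps are all supported in an interval $K$ whose closure lies in $I$.

  Let $M = 2m^2$ and $\lambda = 20/\eta$.
  Choose increasing affine maps $A_1,\ldots,A_M$ such that the intervals $\lambda A_j(K)$ are disjoint and contained in $J$, and let
  \begin{gather*}
    B_j = \{\id\} \cup \bigl\{ A_j k_i^{\pm 1} A_j^{-1} : 1 \leq i \leq m \bigr\}.
  \end{gather*}
  By Lemma~\ref{lem:Gluing}, every member of $B_1 \cdots B_M$ is of the form $[a,b]$, where $a,b \in \Sym$ are supported in $J$ and $\|a\|,\|b\| \leq \eta$.
  Hence $\delta_v(B_1 \cdots B_M) \leq \varepsilon$.
  By Lemma~\ref{lem:Commuting}, there are $w$ and $j$ such that $\|w-v\| \leq \varepsilon$ and $\delta_w(B_j) \leq \varepsilon/m$.
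  Then $A_j k A_j^{-1}$ moves $w$ by at most $\varepsilon$, and therefore moves $v$ by at most $3\varepsilon$.

  Some $c \in D(I)$ agrees with $A_j$ on $K$, so $A_j k A_j^{-1} = ckc^{-1}$.
  Since $\pi(c)$ fixes $v$, we obtain $\|\pi(k)v - v\| \leq 3\varepsilon$.
  As $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

We can now prove our two theorems.

\begin{thm}
  \label{thm:Sym}
  Every homomorphism from $\Sym$ to the unitary group of a separable Hilbert space is trivial on $\Diff^\infty_+(\bT)$ and has abelian image.
  Every strongly continuous unitary representation of $\Sym$, on any Hilbert space, is trivial.
\end{thm}
\begin{proof}
  Let $\pi$ be as above.
  The projections $1-P_{(0,t)}$ increase with $t$.
  They are left continuous, since $D\bigl( (0,t) \bigr) = \bigcup_{s<t} D\bigl( (0,s) \bigr)$, and they tend to zero with $t$ by Proposition~\ref{prp:Local}.
  Hence there is a projection-valued measure $E$ on $(0,1)$, of total mass $1-P_{(0,1)}$, such that $E\bigl( (0,t) \bigr) = 1-P_{(0,t)}$.
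  By Proposition~\ref{prp:Equivariance},
  \begin{gather}
    \label{eq:Covariance}
    \pi(h) E(A) \pi(h)^{-1} = E\bigl( h(A) \bigr)
  \end{gather}
  for every Borel set $A$ and every $h \in \Sym$ fixing $0$.

  Let $A$ be a Lebesgue null Borel set with closure in $(0,1)$.
  By Fubini's theorem, for each $v$ we have $\langle E(A+s)v,v \rangle = 0$ for almost all small $s$.
  Since $\cH$ is separable, $E(A+s) = 0$ for some small $s$.
  Translation by $s$ agrees on $A$ with a member of $D\bigl( (0,1) \bigr)$, so $E(A) = 0$ by \eqref{eq:Covariance}.
  It follows that $E$ vanishes on all Lebesgue null Borel sets.

  Now let $h$ and $A$ be as in Lemma~\ref{lem:Singular}.
  Then $E$ vanishes on $h(A)$ by \eqref{eq:Covariance}, and on its complement, which is null.
  Thus $E = 0$, that is, $\pi$ is trivial on $D\bigl( (0,1) \bigr)$.
  The first assertion now follows from Lemma~\ref{lem:NormalClosure}.

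  For the second, we use Fact~\ref{fct:Classical}.
  Since $\Sym$ is separable, every vector of a strongly continuous representation lies in a separable invariant subspace.
  The representation is therefore trivial on the dense subgroup $\Diff^\infty_+(\bT)$, and so it is trivial.
\end{proof}

\begin{thm}
  \label{thm:QS}
  Every homomorphism from $\QS$ to the unitary group of a separable Hilbert space is trivial.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:Sym}, applied to the restriction to $\Sym$, the kernel contains $\Diff^\infty_+(\bT)$.
  By Lemma~\ref{lem:NormalClosure}, it is all of $\QS$.
\end{proof}

\section{Actions on operator algebras and measure spaces}

Let $\mathcal M$ be a von Neumann algebra.
By Haagerup \cite{Haagerup}, it acts faithfully on a Hilbert space $L^2(\mathcal M)$, and there is a homomorphism $\alpha \mapsto u_\alpha$ from $\mathrm{Aut}(\mathcal M)$ to $\mathcal U\bigl( L^2(\mathcal M) \bigr)$ such that $\alpha(x) = u_\alpha x u_\alpha^*$ for all $x \in \mathcal M$.
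This Hilbert space is separable when the predual of $\mathcal M$ is.
Our theorems therefore give the following.

\begin{cor}
  \label{cor:VonNeumann}
  Every action of $\QS$ by automorphisms on a von Neumann algebra with separable predual is trivial.
  In every such action of $\Sym$, the smooth diffeomorphisms act trivially.
\end{cor}

For $\mathcal M = B(\cH)$, this says that $\QS$ has no non-trivial projective unitary representation on a separable Hilbert space.
For $\mathcal M = L^\infty(X,m)$, where $m$ is a quasi-invariant $\sigma$-finite measure on a standard Borel space, it says that each element of $\QS$ fixes almost every point.
We record two instances, both valid already for $\Sym$.

\begin{cor}
  \leavevmode
  \begin{enumerate}
  \item No non-zero $\sigma$-finite Borel measure on $\Homeo_+(\bT)/\PSL_2(\bR)$ is quasi-invariant under $\Sym$.
  \item There is no homomorphism assigning to each symmetric homeomorphism of the circle a quasiconformal extension to the disc.
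  \end{enumerate}
\end{cor}
\begin{proof}
  For the first item, let $\Gamma \subseteq \Diff^\infty_+(\bT)$ be countable and dense in $\Homeo_+(\bT)$.
  Given such a measure, $\Gamma$ would fix almost every point, by Corollary~\ref{cor:VonNeumann}.
  By continuity, $\Homeo_+(\bT)$ would have a fixed point, contradicting transitivity.

  For the second, planar quasiconformal maps preserve Lebesgue null sets.
  By Corollary~\ref{cor:VonNeumann}, the extension of every smooth diffeomorphism would be the identity almost everywhere, and hence everywhere, which is absurd.
\end{proof}

With $\QS$ in place of $\Sym$, the second item is a theorem of Epstein and Markovic \cite{EM}, who proved it by different methods.

Neither hypothesis of Theorem~\ref{thm:QS} can simply be dropped.
The regular representation of $\QS$ is faithful but not separable, and its action on $H^{1/2}(\bT)/\bR$ is faithful and separable but not unitary.
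That action is not uniformly bounded either, and one may ask whether $\QS$ has a non-trivial uniformly bounded representation on some separable reflexive Banach space.
Our proof uses Hilbert space geometry both in Lemma~\ref{lem:Commuting} and in the construction of the spectral measure, and does not decide this.

\end{document}
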